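\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{df}[theorem]{Definition}

\def\Q{\mathbf{Q}}
\def\Z{\mathbf{Z}}
\def\F{\mathbf{F}}
\def\Qbar{\overline{\Q}}
\def\E{\mathcal{E}}
\def\W{\mathcal{W}}
\def\FF{\mathcal{F}}
\def\I{\mathbf{I}}
\def\It{\widetilde{\I}}
\def\KV{\mathbf{V}}
\def\ord{\mathrm{ord}}
\def\Tr{\mathrm{Tr}}
\def\gbar{\overline{g}}

\begin{document}

\title{$\Lambda$-adic Eigenforms are Ordinary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Hida~\cite{hida} placed every ordinary eigenform in a family whose coefficients lie in a finite extension of $\Lambda=\Z_p[[T]]$. Forms of positive slope also vary in families, which glue to form the eigencurve $\E$. Coleman and Mazur~\cite{CM} asked whether such a family can degenerate to a form of infinite slope, and whether a non-ordinary component of $\E$ can have finite degree over weight space $\W$. The first question was answered negatively by Buzzard and Calegari~\cite{BC} for $p=2$ and tame level one, by Calegari~\cite{cal} at integral weights, and by Diao and Liu~\cite{DL} in general. Hattori and Newton~\cite{HN} deduced that a component of finite degree is finite over $\W$. By an argument of Chenevier, the halo theorems~\cite{LWX,DY} then show that it is ordinary.

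All of these results assume from the outset that the eigenvalue of $U_p$ varies analytically. Conti's study~\cite{conti} of families of infinite slope makes the analogous assumption on an eigenvalue of Frobenius. However, a congruence between Galois representations concerns only the eigenvalues \emph{away} from $p$, and the examples of Coleman and Stein~\cite{CS} show that these can converge while the slope tends to infinity. One may therefore ask for a true converse to Hida's theorem: can a sequence of non-ordinary eigenforms, with arbitrary slopes, have Hecke eigenvalues away from $p$ which are Iwasawa functions of the weight? Such a family would not have to lie on $\E$ at all. We show that there is none.

Let $p\ge 7$, let $N\ge 5$ be prime to $p$, and fix $k_0\ge 3$. (Every level prime to $p$ divides such an $N$.) For $m\ge 0$, put
$$k_m=k_0+m(p-1),\qquad T_m=(1+p)^m-1.$$
Let $\I\supset\Lambda$ be a domain which is finite over $\Lambda$, and let
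$$\FF=\sum_{(j,Np)=1}a_jq^j\in\I[[q]].$$
Call $m$ \emph{classical} if, for every homomorphism $x:\I\to\Qbar_p$ extending evaluation at $T_m$, there is a normalized cuspidal eigenform $f_x$ of weight $k_m$ and level $\Gamma_1(N)$ with $a_j(f_x)=x(a_j)$ for all $j$ prime to $Np$. Nothing is assumed about $a_p(f_x)$. We prove:

\begin{theorem}\label{main}
Suppose that the classical integers $m$ have lower density greater than
$$\delta_p=\frac{(p^2+1)(p+3)}{2p^2(p-1)}.$$
Then $\FF$ comes from a Hida family. Precisely, there is a unit $\alpha$ of the normalization of $\I$ such that $\sum_{b\ge0}\alpha^b\FF(q^{p^b})$ is the $q$-expansion of an ordinary component of the eigencurve of tame level $N^2$. In particular, every $f_x$ is ordinary.
\end{theorem}

One has $\delta_7<0.86$, and $\delta_p$ decreases to $1/2$, so the theorem applies to any family which is classical in all large weights $k_m$. It cannot be extended to analytic families over small discs. Coleman families are counterexamples, and so are the theta series of an imaginary quadratic field in which $p$ is inert, all of which have $a_p=0$. Our estimates do not reach $p\le5$, smaller densities, or forms which are ramified at $p$.

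The idea is to construct the missing eigenvalue by Pad\'e approximation. Consider the forms $f_x$ with $m\le n$. The failure of $a_p(f_x)$ to be interpolated by $\I$ is measured by those integral combinations of the $f_x$ which are $p$th powers modulo $p$. Extracting a $p$th root on the Igusa tower divides the order of a pole by $p$, so there are few such combinations. It follows that $a_p(f_x)$ is interpolated by a fraction whose denominator has degree only about $n/(p-1)$. These fractions converge at a generic point near the boundary of weight space, and the limit is the $U_p$-eigenvalue of an overconvergent form. We show that this eigenvalue is nonzero, and in fact a unit, by proving that functions in the kernel of $U_p$ have large poles. The halo theorems are not used.

The last step is a characteristic $p$ version of the principle of~\cite{BC,cal} that forms of infinite slope cannot converge very far. The use of $p$th powers to compare Hecke algebras with and without $T_p$ is familiar in a single weight, for instance from~\cite[Chapter~2]{wiles}. Here it is applied to Katz's ring of divided congruences~\cite{katz2}.

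\section{$p$-adic Modular Forms}\label{forms}

Let $X=X_1(N)$, with the model over $\Z_p$ for which the cusp $\infty$ is rational, and let $A=E_{p-1}$. For rational $0\le r<p/(p+1)$, let $X(r)$ be the affinoid on which $|A|\ge p^{-r}$. Write $\|\cdot\|_r$ for the supremum norm on sections of $\omega^{\otimes k}$ over $X(r)$. Then $\|\cdot\|_0$ is the $q$-expansion norm. Laurent expansions on the supersingular annuli show that $\log\|h\|_r$ is convex in $r$. They also show that if a function $h$ has $\|h\|_0\le1$ and $\|h\|_r\le p^{\beta}$ with $r>0$, then its reduction has poles of order at most $\beta/r$.

Let $U$ and $V$ be the usual operators on $q$-expansions, so that $Vh=h(q^p)$. We need three consequences of the theory of the canonical subgroup~\cite[Chapter~3]{katz1}.
\begin{enumerate}
\item[(a)] If $r<1/(p+1)$ and $h$ is a function on $X(pr)$, then $\|Vh\|_r\le\|h\|_{pr}$.
\item[(b)] If $r<1/(p+1)$, then $\|VA/A\|_r\le1$; see \cite[Lemma~3.1]{cal}.
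\item[(c)] If $r<p/(p+1)$ and $g$ is a classical form on $X$ of weight $m(p-1)$, then $\|Vg/A^m\|_r\le p^{prm}\|g\|_0$.
\end{enumerate}
For (c), recall that the dual of the quotient by the canonical subgroup multiplies integral differentials by a scalar of absolute value $|A|$. Thus $|Vg|\le|A|^{-m(p-1)}\|g\|_0$ at every point.

Let $\KV$ be Katz's ring of $p$-adic modular functions of level $\Gamma_1(N)$ which are holomorphic at the cusps~\cite{katz2}. The $q$-expansion map is injective on $\KV$ and on $\KV/p$. The ring $\KV$ is stable under $U$ and $V$, and contains every finite sum of classical forms over $\Q_p$, of mixed weights, whose $q$-expansion is integral. Each $\KV/p^J$ is a union of finite \'etale covers of the ordinary locus modulo $p^J$. The group $\Z_p^\times$ acts on $\KV$, commutes with $U$, and acts by $z\mapsto z^k$ on forms of weight $k$. Let $\gamma\in1+p\Z_p$ satisfy $\gamma^{p-1}=1+p$. We let $T$ act on $\KV$ as $\gamma^{-k_0}[\gamma]-1$. It is then multiplication by $T_m$ in weight $k_m$, and it is $[\gamma]-1$ on $\KV/p$.

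Let $\kappa:\Z_p^\times\to\Lambda^\times$ be the character specializing to $z\mapsto z^{k_m}$ at $T_m$. It identifies the disc $|T|<1$ with a component of $\W$. Let $E(T)\in1+q\Lambda[[q]]$ be the Eisenstein family, parameterized so that $E(T_m)$ has weight $m(p-1)$.

\begin{df}
Let $\Omega$ be a complete extension of $\Q_p$, and let $T_*\in\Omega$ satisfy $|T_*|<1$. An overconvergent form of weight $T_*$ is a $q$-expansion $E(T_*)H$, where $H$ is a section of $\omega^{\otimes k_0}$ over $X(r)_\Omega$ for some $r>0$.
\end{df}

Normalized eigenforms of finite slope in this space give $\Omega$-valued points of the reduced eigencurve $\E$; see \cite{CM,buzzard}. The quotient of the Eisenstein family by $A^s$ is an overconvergent unit over the disc $|s|\le1$ (\cite[\S B4]{coleman}, \cite[\S2.2]{CM}). In particular, for some $r_0>0$,
\begin{equation}\label{eis}
\sup_{m\ge0}\|A^m/E(T_m)\|_{r_0}<\infty.
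\end{equation}
We use two further theorems about $\E$.
\begin{enumerate}
\item[(K)] If a $\Qbar_p$-point of $\E$ has $U$-eigenvalue $\alpha$ and semisimple Galois representation $W$, suitably normalized, then $D_{\mathrm{cris}}(W)^{\varphi=\alpha}\ne0$ \cite[Theorem~6.3]{kisin}.
\item[(HN)] An irreducible component of $\E$ whose fibres over $\W$ are all finite is finite over $\W$ \cite[Theorem~1.1]{HN}.
\end{enumerate}
The properness of $\E$ enters our argument through (HN).

\section{Igusa Curves}

Let $I_w$ be the Igusa curve of level $p^{w+1}$ over $X_{\F_p}$. The ring $\KV/p$ is the union of the coordinate rings of the ordinary loci of the $I_w$. The cover $I_w\to I_0$ is cyclic of order $p^w$, generated by $\gamma$. Each supersingular point $y$ of $X$ is totally ramified in $I_w$, with index $(p-1)p^w$. Hence the order of vanishing on $X$ extends uniquely to a $\Q$-valued valuation $\ord_y$ on the tower. For $h\in\KV/p$, put
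$$\rho(h)=\max_y\,(-\ord_y h).$$
If $h\ne0$, then $\rho(h)\ge0$. Moreover, $\rho(h^p)=p\rho(h)$ and $\rho(Th)\le\rho(h)$.

The ramification of the tower is known~\cite[\S12.9]{KM}. Let $t$ be a uniformizer of $I_w$ at $y$. If $z-1$ has valuation $i$, with $1\le i\le w$, then $[z]t-t$ is a unit times $t^{p^{2i}}$. Summing over $z$, the different of $I_w/I_0$ has valuation
$$D_w=\frac{p(p^w-1)}{p-1}$$
with respect to $\ord_y$.

\begin{lemma}\label{depth}
Let $h\in\KV/p$. If $T^ih\ne0$, then $\rho(h)\ge pi/(p-1)-1$. If $h$ is not constant, then $\rho(h)\ge1/(p-1)$.
\end{lemma}

\begin{proof}
We may take $i$ maximal. Suppose that $p^{w-1}\le i<p^w$. Then $T^{p^w}h=0$, so $h$ is a function on $I_w$. On such functions, the operator $T^{p^{w-1}}=[\gamma^{p^{w-1}}]-1$ raises every $\ord_y$ by at least
$$\frac{p^{2w}-1}{(p-1)p^w}=\frac{p}{p-1}\cdot p^{w-1}-\frac{1}{(p-1)p^w}.$$
Applying it replaces $i$ by $i-p^{w-1}$. Repeat this until $i=0$. Each $w$ is used at most $p-1$ times, and the final function is nonzero. Thus $\rho(h)\ge pi/(p-1)-\sum_{w\ge1}p^{-w}$, which proves the first claim. The second follows if $Th\ne0$. If $Th=0$, then $h$ is a nonconstant function on $I_0$, and has a pole.
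\end{proof}

\begin{lemma}\label{poles}
Let $g=\sum_{m=0}^ng_m$, where $g_m$ is a classical form of weight $k_m$ on $X$ over $\Q_p$, and suppose that $g\in\Z_p[[q]]$. Then $\|g_m\|_0\le p^{np/(p-1)}$ for all $m$, and the reduction of $g$ satisfies
$$\rho(\gbar)\le\frac{c\,k_n}{p-1},\qquad\text{where }c=\frac{p^2+1}{p(p-1)}.$$
\end{lemma}

\begin{proof}
Applying $\prod_{i\ne m}(T-T_i)$ to $g$, where $0\le i\le n$, shows that $\prod_{i\ne m}(T_m-T_i)\cdot g_m$ is integral. The first claim follows, since
\begin{equation}\label{lagrange}
v_p\Big(\prod_{i\ne m}(T_m-T_i)\Big)=n+v_p\big(m!\,(n-m)!\big)\le\frac{np}{p-1}.
\end{equation}
This argument is valid for any $k_0\ge0$. For the second claim, we may replace $g$ by $g^{p-1}$ and $n$ by $k_n$. We thus assume that $k_0=0$, and must show that $\rho(\gbar)\le cn$.

Fix $0<r<p/(p+1)$. For $w\ge1$, there is an identity
$$V^{w+1}g=\sum_{m=0}^n\Psi_mA^m,\qquad
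\Psi_m=V^w\Big(\frac{Vg_m}{A^m}\Big)\cdot\prod_{i=0}^{w-1}V^i\Big(\frac{VA}{A}\Big)^m$$
in $\KV[1/p]$. By (a), (b) and (c), the $\Psi_m$ are functions on $X(r/p^w)$, and
$$\|\Psi_m\|_0\le p^{np/(p-1)},\qquad\|\Psi_m\|_{r/p^w}\le p^{\beta n},\qquad\beta=\frac{p}{p-1}+pr.$$
The factors $A^m$ do not depend on $w$, and we show that they become negligible.

Fix an integer $J\ge np/(p-1)+1$, and let $R$ be the ring of integral functions on $X(0)$. The image of $A$ in $\KV/p^J$ lies in a finite \'etale $R/p^J$-algebra $R'$ in the Igusa tower. Since $R'$ is projective, there are finitely many $e_i\in R'$ and linear forms $\ell_i:R'\to R/p^J$ such that $u=\sum\ell_i(u)e_i$ for all $u\in R'$. Quotients of integral classical forms by powers of $A$ are dense in $R$, so we may lift $\ell_i(A^m)$ to such a quotient $b_{i,m}$. Then $\|b_{i,m}\|_{r/p^w}\le p^{Cr/p^w}$, with $C$ independent of $w$.

The element $\sum_m(p^{J-1}\Psi_m)A^m$ of $R'$ is divisible by $p^{J-1}$ in $\KV/p^J$, hence also in $R'$ by faithful flatness. Therefore the functions $\sum_m\Psi_mb_{i,m}$ are integral on $X(0)$, and
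$$\gbar^{\,p^{w+1}}=\sum_i\overline{\sum_m\Psi_mb_{i,m}}\cdot\overline{e}_i.$$
The bound on $X(r/p^w)$ now gives $p^{w+1}\rho(\gbar)\le\beta np^w/r+C'$, with $C'$ independent of $w$. Letting $w\to\infty$, we obtain
$$\rho(\gbar)\le n\Big(1+\frac{1}{(p-1)r}\Big).$$
The right side tends to $cn$ as $r\to p/(p+1)$.
\end{proof}

\section{Families of Eigenforms}

Let $\FF$ be as in Theorem~\ref{main}. We may assume that the $a_j$ generate $\I$ as a $\Lambda$-algebra. Remove from each $f_x$ the coefficients whose index is not prime to $N$, and replace $N$ by $N^2$. The $f_x$ remain eigenforms, now killed by $U_\ell$ for $\ell\mid N$. Since the points $x$ are Zariski dense, the formula $a_\ell^2-a_{\ell^2}=\psi(\ell)\kappa(\ell)/\ell$ defines a character $\psi:(\Z/N\Z)^\times\to\I^\times$ which interpolates the characters of the $f_x$. For the same reason, the $a_j$ satisfy the Hecke relations of weight $\kappa$ and character $\psi$.

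Discard the finitely many $m$ for which $\I[1/p]$ is not \'etale over $T=T_m$. Let $\omega_n$ be the product of the $T-T_m$ over the remaining classical $m\le n$, and let $s(n)$ be its degree. Put $K_n=\I[1/p]/\omega_n$, and let $\It$ be the normalization of $\I$. Since $\omega_n$ is a unit at each height one prime of $\It$ above $p$,
\begin{equation}\label{kernel}
\ker(\I\to K_n)\subset\omega_n\It.
\end{equation}
By strong multiplicity one, $x\mapsto f_x$ commutes with the action of $\mathrm{Gal}(\Qbar_p/\Q_p)$. Thus $x\mapsto a_j(f_x)$ defines an integral element $\mathbf{a}_j\in K_n$ for every $j\ge1$. Let
$$M_n=\sum_{j\ge1}\I\,\mathbf{a}_j=\sum_{b\ge0}\I\,\mathbf{a}_{p^b}\subset K_n.$$
This is a finite free $\Z_p$-module. For a linear form $\phi:M_n\to\Z_p$, the series
$$g_\phi=\sum_{j\ge1}\phi(\mathbf{a}_j)q^j$$
is a sum of cusp forms over $\Q_p$ of weights $k_0,\ldots,k_n$, and $Tg_\phi=g_{\phi\circ T}$. Every linear form $\phi:M_n\to\F_p$ lifts to $\Z_p$. For such a $\phi$, Lemma~\ref{poles} therefore gives
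\begin{equation}\label{gphi}
g_\phi\in\KV/p,\qquad\rho(g_\phi)\le\rho_n:=\frac{c\,k_n}{p-1}=cn+O(1).
\end{equation}

\begin{lemma}\label{pade}
There exist an integer $\nu(n)\le cn/p+O(\log n)$ and an element $Q_n\equiv T^{\nu(n)}\bmod p\I$ of $\I$ such that $Q_nM_n$ is contained in the image of $\I$.
\end{lemma}

\begin{proof}
For $b\ge1$, put $\nu_b=0$ if $\rho_n/p^b<1/(p-1)$. Otherwise, let $\nu_b$ be the least integer greater than $(\rho_n/p^b+1)(p-1)/p$. We claim that
\begin{equation}\label{triangular}
T^{\nu_b}\mathbf{a}_{p^b}\in\sum_{0\le i<b}\I\,\mathbf{a}_{p^i}+pM_n.
\end{equation}
Let $\phi:M_n\to\F_p$ vanish on the right side. Then $g_\phi$ is a power series in $q^{p^b}$, so $g_\phi=h^{p^b}$ with $h=U^bg_\phi\in\KV/p$. The function $h$ has no constant term, and $\rho(h)\le\rho_n/p^b$. By Lemma~\ref{depth}, $T^{\nu_b}h=0$, and hence $T^{\nu_b}g_\phi=0$. The coefficient of $q^{p^b}$ in this last series is $\phi(T^{\nu_b}\mathbf{a}_{p^b})$. This proves the claim.

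Let $B=O(\log n)$ be the largest $b$ with $\nu_b\ne0$ (or $0$ if there is none). By (\ref{triangular}) and Nakayama's lemma, the cokernel of $\I\to M_n$ is generated by the $\mathbf{a}_{p^b}$ with $1\le b\le B$. Moreover, (\ref{triangular}) gives a $B\times B$ matrix of relations among these generators which is triangular modulo $p$, with diagonal entries $T^{\nu_b}$. Its determinant $Q_n$ kills the cokernel, and $\nu(n)=\sum\nu_b\le\rho_n/p+O(\log n)$.
\end{proof}

Since $\delta_p=c(p-1)/(2p)+2c/p$, the density hypothesis provides a real number $\eta$ and an integer $n_0\ge3$ such that
\begin{equation}\label{eta}
\eta>\frac{c(p-1)}{2p}>\frac12,\qquad
s(n)-\nu(n)-\max\{\nu(n),\nu(n+1)\}\ge\eta n\quad(n\ge n_0).
\end{equation}
Choose $R_{n,b}\in\I$ mapping to $Q_n\mathbf{a}_{p^b}$, with $R_{n,0}=Q_n$, and put
$$\lambda_{n,b}=R_{n,b}/Q_n\in\mathrm{Frac}(\I).$$
The element $R_{n+1,b}Q_n-R_{n,b}Q_{n+1}$ vanishes in $K_n$. Hence, by (\ref{kernel}),
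\begin{equation}\label{cauchy}
\lambda_{n+1,b}-\lambda_{n,b}\in\frac{\omega_n}{Q_nQ_{n+1}}\,\It.
\end{equation}

We next construct valuations for which these differences are small. Fix a height one prime $\mathfrak{p}$ of $\It$ above $p$. Resolve the singularities of the surface $\mathrm{Spec}\,\It$ \cite{lipman}, and blow up further until the strict transform of the curve defined by $\mathfrak{p}$ is regular. Let $S\supset\It$ be the local ring at a closed point of this strict transform. It has regular parameters $\pi,t$ with $\pi S\cap\It=\mathfrak{p}$. For $u\in S_{(\pi)}$, let $\ord(u)\in\Q\cup\{\infty\}$ be the order of $u$ modulo $\pi$, scaled so that $\ord(T)=1$. Then $\ord(Q_n)=\nu(n)$ and $\ord(\omega_n)=s(n)$.

For $0<\sigma\le1/4$, let $v$ be the monomial valuation on $S$ with $v(\pi)=1$ and $v(t)=\sigma\,\ord(t)$. It satisfies
\begin{equation}\label{monomial}
\min\{1,\sigma\,\ord(u)\}\le v(u)\le\sigma\,\ord(u)\qquad(u\in S).
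\end{equation}
In particular, $v(p)\ge1$, $v(T-T_m)=\sigma$, $v(\omega_n)=\sigma s(n)$, and $v(Q_n)\le\sigma\nu(n)$. (When $\I=\Lambda$, one can take for $v$ the Gauss valuation of a disc.) Let $\Omega$ be the completion of $\mathrm{Frac}(\I)$ at $v$, and let $T_*$ be the image of $T$. The inclusion $\Lambda\to\Omega$ is continuous, and $T_*$ is transcendental over $\Q_p$.

By (\ref{eta}) and (\ref{cauchy}), the limits $\lambda_b=\lim_n\lambda_{n,b}$ exist in $\Omega$, and
\begin{equation}\label{rate}
v(\lambda_b-\lambda_{n,b})\ge\sigma\eta n\qquad(b\ge0,\ n\ge n_0).
\end{equation}

\begin{lemma}\label{mult}
For all $b\ge0$, we have $\lambda_b=\lambda_1^b$.
\end{lemma}

\begin{proof}
Let $P_n=\prod_{0\le m<n/4}(T-T_m)$. Let $\Theta_n\in\Q_p[T]$ be the polynomial of degree at most $n$ which takes the value $p^{k_m-1}P_n(T_m)$ at $T_m$ for $0\le m\le n$. By Lagrange's formula and (\ref{lagrange}), its coefficients have $p$-adic valuation at least
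$$\frac{(p-1)n}{4}-\frac{pn}{p-1}\ge\frac n3.$$
Thus $v(\Theta_n)\ge n/3\ge\sigma s(n)$ for $n\ge n_0$. For $b\ge1$, the Hecke recursion at $p$ and (\ref{kernel}) give
$$P_n\,(R_{n,1}R_{n,b}-Q_nR_{n,b+1})\equiv\Theta_n\,\psi(p)\,Q_nR_{n,b-1}\mod\omega_n\It.$$
Dividing by $P_nQ_n^2$, we find that
$$v(\lambda_{n,1}\lambda_{n,b}-\lambda_{n,b+1})\ge\sigma(\eta n-n/4-1).$$
This tends to infinity, since $\eta>1/2$.
\end{proof}

\begin{lemma}\label{over}
The series $G=\sum_{b\ge0}\lambda_b\FF(q^{p^b})$ is a normalized overconvergent eigenform of weight $T_*$, with $UG=\lambda_1G$.
\end{lemma}

\begin{proof}
By Lemma~\ref{pade} and (\ref{kernel}), multiplying by $Q_n$ and lifting to $\I$ defines an $\I$-linear map
\begin{equation}\label{Phi}
\Phi_n:M_n\longrightarrow\It/\omega_n\It.
\end{equation}
Lift it to a $\Z_p$-linear map $\widetilde\Phi_n:M_n\to\It\subset\Omega$. The series $E(T)^{-1}\sum\mathbf{a}_jq^j$ has coefficients in $M_n$. Let $H_n$ be obtained by applying $Q_n^{-1}\widetilde\Phi_n$ to each of them. Since $\Phi_n$ is $\I$-linear, (\ref{eta}) and (\ref{rate}) show that every coefficient of $H_n-G/E(T_*)$ has valuation at least $\sigma\eta n$.

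On the other hand, $\widetilde\Phi_n$ is a combination, with coefficients in $\It$, of linear forms $M_n\to\Z_p$. By the first part of Lemma~\ref{poles},
$$H_n=Q_n^{-1}\sum_{m=0}^n\frac{g_m}{A^m}\cdot\frac{A^m}{E(T_m)},$$
where $g_m$ is classical of weight $k_m$ over $\Omega$ and $p^{2n}g_m$ is integral. By (\ref{eis}), $H_n$ is a section of $\omega^{\otimes k_0}$ over $X(r_0)_\Omega$, and there are constants $C_0<1$ and $C_1$ such that
$$\|H_{n+1}-H_n\|_0\le C_0^n,\qquad\|H_{n+1}-H_n\|_{r_0}\le C_1^n\qquad(n\ge n_0).$$
By convexity, the $H_n$ converge on $X(r)_\Omega$ for some $r>0$. Their limit is $G/E(T_*)$, so $G$ is overconvergent.

The form $\langle d\rangle H_n$ is obtained in the same way from $\psi(d)E(T)^{-1}\sum\mathbf{a}_jq^j$. Passing to the limit gives $\langle d\rangle G=\psi(d)G$. The Hecke relations among the $a_j$, together with Lemma~\ref{mult}, now show that $G$ is an eigenform as claimed.
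\end{proof}

Say that an irreducible component $C$ of $\E$ over the disc $|T|<1$ \emph{carries} $\FF$ if $U_\ell=0$ on $C$ for all $\ell\mid N$, and there is an injective $\Lambda$-algebra map $\I\to\mathcal{O}(C)$ sending each $a_j$ to the $j$th Hecke eigenvalue.

\begin{lemma}\label{component}
At most one component $C$ carries $\FF$. If $C$ exists, its $U$-eigenvalue $\alpha$ lies in $\It$ and is invertible in $\It[1/p]$. If $\lambda_1\ne0$, then $C$ exists and $\alpha=\lambda_1$ in $\Omega$.
\end{lemma}

\begin{proof}
Let $d$ be the rank of $\I$ over $\Lambda$. A point on a component carrying $\FF$ is determined by its $U$-eigenvalue and the induced homomorphism $\I\to\Qbar_p$. The latter determines the Galois representation. By (K), there are then at most two possible $U$-eigenvalues. If two occur, the representation is crystalline and the weight is an integer. By (HN), each component carrying $\FF$ is finite over the disc. Counting points over a general weight, we see that the degrees of these components have sum at most $d$.

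Let $C$ be one of them, of degree $e$. Each element of the domain $\I[\alpha]\subset\mathcal{O}(C)$ is bounded by $1$, so its characteristic polynomial, of degree $e$, has coefficients in $\Lambda$. Hence $d\le\mathrm{rank}\,\I[\alpha]\le e\le d$. Thus $C$ is unique and $\alpha\in\It$. The norm of $\alpha$ is an element of $\Lambda$ with no zero in the disc, and so is a unit in $\Lambda[1/p]$.

Finally, suppose that $\lambda_1\ne0$. By Lemma~\ref{over}, $G$ defines an $\Omega$-point of some affinoid in $\E$. Since $T_*$ is transcendental, the corresponding prime ideal is not maximal, and it determines an irreducible component $C$. Every polynomial relation over $\Lambda$ among the eigenvalues of $G$ then holds on $C$, and conversely. So $C$ carries $\FF$, and $\alpha=\lambda_1$.
\end{proof}

We claim that Theorem~\ref{main} follows once we know, for every $\mathfrak{p}$, that
\begin{equation}\label{goal}
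\ord(\lambda_{n,b})<\eta n\quad\text{for some }n\ge n_0\text{ and some }b\ge1.
\end{equation}
This condition does not involve $\sigma$. Fix such $n$ and $b$, and put $i=\ord(\lambda_{n,b})$. If $\sigma$ is small enough, then (\ref{monomial}), applied to $R_{n,b}$ and $Q_n$, gives $v(\lambda_{n,b})=\sigma i$. By (\ref{rate}) and Lemma~\ref{mult}, we get $v(\lambda_1)=\sigma i/b$. Decreasing $\sigma$, we may assume that $v(\lambda_1)<1$. Lemma~\ref{component} then provides $C$ and $\alpha$, which do not depend on $\mathfrak{p}$ or $\sigma$, and (\ref{monomial}) shows that $\alpha\notin\mathfrak{p}$.

Thus $\alpha$ lies in no height one prime of $\It$. It is therefore a unit, and $C$ is ordinary. By Hida's control theorem and strong multiplicity one, the specialization of this family above $x$ is a $p$-stabilization of $f_x$, so $f_x$ is ordinary. It remains to rule out the failure of (\ref{goal}).

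\begin{lemma}\label{contra}
If {\rm(\ref{goal})} fails for some $\mathfrak{p}$, then for every large $w$ there is an $h\in\KV/p$ such that
\begin{enumerate}
\item $Uh=0$;
\item $T^{p^w-1}h\ne0$;
\item $\rho(h)\le cp^w/\eta+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n=\lceil p^w/\eta\rceil$, and let $\mathfrak{a}$ be the ideal of those $u\in S$ with $\ord(u)\ge\nu(n)+\eta n$. It contains $p$ and $\omega_n$. By assumption, it also contains $R_{n,b}$ for all $b\ge1$. Hence (\ref{Phi}) induces an $\I$-linear map $M_n\to S/\mathfrak{a}$ which kills $\mathbf{a}_j$ whenever $p\mid j$. This map sends $T^{p^w-1}\mathbf{a}_1$ to $T^{p^w-1}Q_n$, which is nonzero because $p^w-1<\eta n$. Compose it with an $\F_p$-linear form which does not vanish on this element, and call the result $\phi$. By (\ref{gphi}), $h=g_\phi$ has the three properties.
\end{proof}

By (\ref{eta}), we have $c/\eta<2p/(p-1)$. For large $w$, the conclusion of Lemma~\ref{contra} is therefore incompatible with the following bound, which is twice the one given by Lemma~\ref{depth}. This will complete the proof of Theorem~\ref{main}.

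\begin{lemma}
If $h\in\KV/p$ satisfies $Uh=0$ and $T^{p^w-1}h\ne0$, then
$$\rho(h)\ge2D_w-1=\frac{2p(p^w-1)}{p-1}-1.$$
\end{lemma}

\begin{proof}
Applying a power of $T$, we may assume that $T^{p^w}h=0$. Then $h$ is a function on $I_w$, and its trace to $I_0$ is $\Tr\,h=T^{p^w-1}h\ne0$. Choose a supersingular point $y$ with $\ord_y(\Tr\,h)\le0$.

By the Kodaira--Spencer isomorphism, $dq/q$ is a rational differential on $I_0$. So $\theta=q\,d/dq$ is a derivation of the function field of $I_w$. Since $Uh=0$, we have $h=\theta^{p-1}h$, and thus $h\,dq/q$ is exact.

Let $u$ and $t$ be uniformizers at $y$ on $I_0$ and $I_w$ respectively, and write $dq/q=\varepsilon\,du/u$. In the completion at $y$, integrate term by term to write $h\,dq/q=dH$, where $H$ is a Laurent series in $t$ with no exponent divisible by $p$. Since $\ord_y(du/dt)=D_w$ and $\ord_yu=1/(p-1)$,
$$\ord_yH=\ord_y\Big(t\frac{dH}{dt}\Big)\ge\ord_yh+\ord_y\varepsilon+D_w-\frac1{p-1}.$$
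The different appears a second time in the standard estimate for a trace \cite[III, \S3]{serre}:
$$\ord_y(\Tr\,H)\ge\ord_yH+D_w-\frac1{p-1}.$$
Finally, the trace commutes with $d$, so $\varepsilon\,\Tr\,h=u\,d(\Tr\,H)/du$, and this has order at least $\ord_y(\Tr\,H)$. Combining these inequalities gives
$$0\ge\ord_y(\Tr\,h)\ge\ord_yh+2D_w-\frac2{p-1},$$
and the lemma follows.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{buzzard} K.~Buzzard, Eigenvarieties, in: $L$-functions and Galois representations, London Math. Soc. Lecture Note Ser. 320 (2007), 59--120.

\bibitem{BC} K.~Buzzard, F.~Calegari, The $2$-adic eigencurve is proper, Doc. Math., Extra Volume Coates (2006), 211--232.

\bibitem{cal} F.~Calegari, The eigencurve is proper at integral weights, arXiv preprint (2007).

\bibitem{coleman} R.~Coleman, $p$-adic Banach spaces and families of modular forms, Invent. Math. {\bf127} (1997), 417--479.

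\bibitem{CM} R.~Coleman, B.~Mazur, The eigencurve, in: Galois representations in arithmetic algebraic geometry, London Math. Soc. Lecture Note Ser. 254 (1998), 1--113.

\bibitem{CS} R.~Coleman, W.~Stein, Approximation of eigenforms of infinite slope by eigenforms of finite slope, in: Geometric aspects of Dwork theory (2004), 437--449.

\bibitem{conti} A.~Conti, $p$-adic rigidity of eigenforms of infinite slope, arXiv:2403.16918.

\bibitem{DL} H.~Diao, R.~Liu, The eigencurve is proper, Duke Math. J. {\bf165} (2016), 1381--1395.

\bibitem{DY} H.~Diao, Z.~Yao, The halo conjecture for $\mathrm{GL}_2$, preprint (2023).

\bibitem{HN} S.~Hattori, J.~Newton, Irreducible components of the eigencurve of finite degree are finite over the weight space, J. Reine Angew. Math. {\bf763} (2020); arXiv:1701.05721.

\bibitem{hida} H.~Hida, Galois representations into $\mathrm{GL}_2(\Z_p[[X]])$ attached to ordinary cusp forms, Invent. Math. {\bf85} (1986), 545--613.

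\bibitem{katz1} N.~Katz, $p$-adic properties of modular schemes and modular forms, in: Modular functions of one variable III, Lecture Notes in Math. 350 (1973), 69--190.

\bibitem{katz2} N.~Katz, Higher congruences between modular forms, Ann. of Math. {\bf101} (1975), 332--367.

\bibitem{KM} N.~Katz, B.~Mazur, Arithmetic moduli of elliptic curves, Ann. of Math. Studies 108 (1985).

\bibitem{kisin} M.~Kisin, Overconvergent modular forms and the Fontaine--Mazur conjecture, Invent. Math. {\bf153} (2003), 373--454.

\bibitem{lipman} J.~Lipman, Desingularization of two-dimensional schemes, Ann. of Math. {\bf107} (1978), 151--207.

\bibitem{LWX} R.~Liu, D.~Wan, L.~Xiao, The eigencurve over the boundary of weight space, Duke Math. J. {\bf166} (2017), 1739--1787.

\bibitem{serre} J.-P.~Serre, Local fields, Graduate Texts in Math. 67, Springer (1979).

\bibitem{wiles} A.~Wiles, Modular elliptic curves and Fermat's last theorem, Ann. of Math. {\bf141} (1995), 443--551.

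\end{thebibliography}
\end{document}
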